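\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\title{Broadcasting to a clique minus a clique: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender broadcasts a word over $k$ letters to two users, and each
of them must recover a private message without error. The first user
can tell two letters apart only when both lie in a fixed set of $d$
letters. Weinstein proved that time sharing is optimal if the second
user has no noise, and also if the two confusion graphs are
complementary and $d \leq \frac{k+1}{2}$.

We obtain both theorems from one short induction, whose only tool is
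the triangle inequality for the $\ell_p$ norm. We also show that the
second theorem fails whenever $\frac{k+1}{2} < d < k$, which answers
a question of Weinstein.
\end{abstract}

\section{Introduction}

A sender holds one message for each of two users, and conveys both by
a single word of length $n$ over the alphabet
$\Sigma_k = \{\sigma_1, \ldots, \sigma_k\}$. The noise of user $i$ is
described by a \emph{confusion graph} $G_i$ on $\Sigma_k$. This user
\emph{distinguishes} two words if, in some coordinate, their letters
are distinct and non-adjacent in $G_i$.

Write $[m] = \{1, \ldots, m\}$. An \emph{$(m_1, m_2)$-scheme} of
length $n$ assigns a word in $\Sigma_k^n$ to each pair of messages in
$[m_1] \times [m_2]$, so that for $i = 1,2$, user $i$ distinguishes
any two assigned words that carry different messages for that user. A
rate vector $(R_1, R_2)$ is \emph{feasible} if there are such schemes
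of lengths $n \to \infty$ with $\frac{1}{n} \log_2 m_i \to R_i$. A
feasible vector is \emph{optimal} if increasing either coordinate,
with the other one fixed, makes it infeasible. With a single user this
is the zero-error capacity problem of Shannon \cite{S}.

\subsection{Initial Observations}

When schemes are concatenated, their lengths add and their numbers of
messages multiply. This gives the standard \emph{time sharing}
property.

\begin{prop} \label{p-convex}
If there is an $(m_1, m_2)$-scheme of length $n$, then the vector
$\frac{1}{n}(\log_2 m_1, \log_2 m_2)$ is feasible. The set of feasible
rate vectors is convex.
\end{prop}

\begin{proof}
For the first claim, repeat the scheme. For the second, concatenate two
schemes whose lengths are asymptotically in the desired proportion.
\end{proof}

\begin{coro} \label{c-line}
If $G_1$ and $G_2$ have independent sets of sizes $d$ and $q$
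respectively, then $(\alpha \log_2 d, (1-\alpha) \log_2 q)$ is feasible
for all $\alpha \in [0,1]$.
\end{coro}

\begin{proof}
The independent sets are a $(d,1)$-scheme and a $(1,q)$-scheme of
length one.
\end{proof}

\subsection{Previous Results}

Broadcast channels were introduced by Cover \cite{C}. When each
confusion graph is a disjoint union of cliques, the feasible rate
vectors are known from the work of Marton \cite{M}, Pinsker \cite{P}
and Willems \cite{Wi}. We do not use or revisit that result.

Our subject is the scenario introduced by Weinstein \cite{W}. From now
on $2 \leq d \leq k$, $\Sigma_d = \{\sigma_1, \ldots, \sigma_d\}$, and
$G_1$ is the complete graph on $\Sigma_k$ with all edges inside
$\Sigma_d$ removed. The two main results of \cite{W} are the following.

\begin{theo}[{\cite[Theorem 7]{W}}] \label{t-empty}
If $G_2$ has no edges, then $(\alpha \log_2 d, (1-\alpha) \log_2 k)$ is
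optimal for all $\alpha \in [0,1]$.
\end{theo}

\begin{theo}[{\cite[Theorem 8]{W}}] \label{t-compl}
If $G_2 = \overline{G}_1$ and $d \leq \frac{k+1}{2}$, then
$(\alpha \log_2 d, (1-\alpha) \log_2 (k-d+1))$ is optimal for all
$\alpha \in [0,1]$.
\end{theo}

Weinstein first closes the families of transmitted words under certain
replacements of letters, and checks that user 1 can still decode. He
then bounds the closed families by two separate inductions (Lemmas 11
and 12 of \cite{W}). Both rest on an inequality between real numbers
that is proved by differentiation (Lemma 10 there), and the second also
needs an estimate for a union of sets in terms of their intersection.
Hu and Shayevitz \cite{HS}, who study the case of a noiseless user in
general, quote these results from \cite{W}. We know of no other proof
of either theorem.

\subsection{Our Results}

We deduce Theorems \ref{t-empty} and \ref{t-compl} from one bound, which
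holds at every length.

\begin{theo} \label{t-main}
Suppose that $\Sigma_k$ can be partitioned into $q$ cliques of $G_2$,
where $q \geq d$. Then every $(m_1, m_2)$-scheme of length $n$ satisfies
$$
\log_d m_1 + \log_q m_2 \leq n .
$$
\end{theo}

The proof keeps Weinstein's plan of grouping the words by the message of
user 1 and packing the groups into $\Sigma_d^n$. What changes is the
counting. We check a single letter by inspection, and pass to $n$
letters by the triangle inequality in $\ell_p$, with $p = \log_d q$.
This replaces the closure step and all three lemmas, and it treats the
two choices of $G_2$ alike.

The use of the triangle (Minkowski) inequality to pass from one
coordinate to many is classical, and we borrow it from the
tensorization argument of Bonami \cite{Bo} and Beckner \cite{Be}. It
also appears in recent work on zero-error function compression
\cite{FC}, where it carries over to product sets a bound on the total
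weight of a collection of sets by a power of the size of their union.
That is close in form to our Lemma \ref{l-main}. No result of these
papers is assumed below.

For $G_2 = \overline{G}_1$, the condition $d \leq \frac{k+1}{2}$ says
exactly that $p \geq 1$. Weinstein \cite[Section 5]{W} asked whether
Theorem \ref{t-compl} remains true without it. The answer is no. (We
exclude $d = k$, where user 2 can receive nothing.)

\begin{theo} \label{t-sharp}
If $G_2 = \overline{G}_1$ and $\frac{k+1}{2} < d < k$, then
$(\alpha \log_2 d, (1-\alpha) \log_2 (k-d+1))$ is not optimal for any
$\alpha \in (0,1)$.
\end{theo}

\subsection{Organization}

Section \ref{s-proof} contains the whole proof of Theorems
\ref{t-empty}, \ref{t-compl} and \ref{t-main}. Section \ref{s-sharp},
which is independent of it, proves Theorem \ref{t-sharp} using a
standard code that is recalled in Appendix \ref{a-code}. Two questions
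are raised in Section \ref{s-conclusions}.

\section{Counting completions - one inequality for both theorems}
\label{s-proof}

We think of the letters outside $\Sigma_d$ as blanks, to be filled with
arbitrary letters of $\Sigma_d$.

\begin{definition}
A word $y \in \Sigma_d^n$ \emph{completes} a word $x \in \Sigma_k^n$ if
$y_i = x_i$ whenever $x_i \in \Sigma_d$. For $F \subseteq \Sigma_k^n$,
let $B(F)$ be the set of words that complete at least one word of $F$.
\end{definition}

A map $f$ on $\Sigma_k$ acts on words letter by letter, and $f(F)$
denotes the image of $F$.

\begin{lemma} \label{l-main}
Let $q \geq d$, let $p = \log_d q$, and let $f: \Sigma_k \to [q]$ be any
map. For every $n \geq 1$ and every $F \subseteq \Sigma_k^n$,
$$
|f(F)|^{1/p} \leq |B(F)| .
$$
\end{lemma}

We first derive the theorems and then prove the lemma.

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $f: \Sigma_k \to [q]$ send each letter to the index of its clique,
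and let $W_j$ be the set of words that carry message $j$ for user 1.
Two words distinguished by user 1 have different letters of $\Sigma_d$
in some coordinate, so the sets $B(W_j) \subseteq \Sigma_d^n$ are
pairwise disjoint. Two words distinguished by user 2 have different
images under $f$, so $|f(W_j)| = m_2$. By Lemma \ref{l-main},
$$
d^n \geq \sum_{j \in [m_1]} |B(W_j)| \geq m_1 m_2^{1/p} .
$$
Now take logarithms to base $d$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t-empty} and \ref{t-compl}]
If $G_2$ has no edges, partition $\Sigma_k$ into $q = k$ singletons. If
$G_2 = \overline{G}_1$, partition it into $\Sigma_d$ and $k-d$
singletons, so that $q = k-d+1$. In both cases $q \geq d$ by hypothesis,
and Theorem \ref{t-main} shows that all feasible vectors satisfy
$$
\frac{R_1}{\log_2 d} + \frac{R_2}{\log_2 q} \leq 1 .
$$
One letter from each part forms an independent set of $G_2$, and
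$\Sigma_d$ is independent in $G_1$. So the vectors
$(\alpha \log_2 d, (1-\alpha) \log_2 q)$ are feasible by Corollary
\ref{c-line}. They meet the bound with equality, hence are optimal.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-main}]
Note that $p \geq 1$. First let $n = 1$. If $F \subseteq \Sigma_d$ then
$|f(F)|^{1/p} \leq |F| = |B(F)|$. Otherwise $B(F) = \Sigma_d$ and
$|f(F)|^{1/p} \leq q^{1/p} = d$.

For $n > 1$ we use induction. Write words as $xa$, with $a$ the last
letter. For $t \in [q]$ and $y \in \Sigma_d^{n-1}$ put
$$
F_t = \{ x \mid xa \in F,\ f(a) = t \}, \qquad
S_y = \{ a \mid xa \in F,\ y \mbox{ completes } x \} .
$$
Sorting the words of $f(F)$ by their last letter, and those of $B(F)$ by
their first $n-1$ letters, gives
$$
|f(F)| = \sum_t |f(F_t)|, \qquad |B(F)| = \sum_y |B(S_y)| .
$$
Let $v_y \in \{0,1\}^q$ be the indicator vector of $f(S_y)$. By the
definitions, $t \in f(S_y)$ if and only if $y \in B(F_t)$. Thus the
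$t$-th coordinate of $\sum_y v_y$ is $|B(F_t)|$. The induction
hypothesis, the triangle inequality and the case $n = 1$ now give, in
this order,
\begin{align*}
|f(F)|^{1/p}
 & \leq \Big( \sum_t |B(F_t)|^p \Big)^{1/p}
   = \Big\| \sum_y v_y \Big\|_p \\
 & \leq \sum_y \| v_y \|_p = \sum_y |f(S_y)|^{1/p} \\
 & \leq \sum_y |B(S_y)| = |B(F)| . \qedhere
\end{align*}
\end{proof}

\begin{remark}
The same bound holds for $r$ users, with $m_2$ replaced by
$m_2 \cdots m_r$, if the $q$ parts are cliques in each of
$G_2, \ldots, G_r$. Indeed, users $2, \ldots, r$ can be regarded as one
user with confusion graph $G_2 \cap \cdots \cap G_r$. The two partitions
above then give Corollary 13 of \cite{W} and, for
$d \leq \frac{k+1}{2}$, Corollary 14.
\end{remark}

\section{Past the threshold - time sharing can be beaten}
\label{s-sharp}

Here $G_2 = \overline{G}_1$ and $q = k-d+1$, and the hypothesis of
Theorem \ref{t-sharp} reads $2 \leq q < d$. We use superposition coding
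in the spirit of \cite{C}: user 1 is sent a word of an error-correcting
code, and user 2 is sent the position of a deliberate error. The
following well known fact is proved in Appendix \ref{a-code}.

\begin{lemma} \label{l-code}
For every $n \geq 2$ there is a set $C \subseteq \Sigma_d^n$ of at least
$d^n / (2 d^2 n)$ words, any two of which differ in at least three
coordinates.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t-sharp}]
Encode the pair $(c, i) \in C \times [n]$ by overwriting the $i$-th
letter of $c$ with $\sigma_k$. Since $\sigma_k$ is isolated in $G_2$,
user 2 distinguishes words with different values of $i$. If
$c \neq c'$, the words for $(c,i)$ and $(c',j)$ have different letters
of $\Sigma_d$ in a coordinate outside $\{i,j\}$, so user 1 distinguishes
them. This is a $(|C|, n)$-scheme of length $n$, and
$$
\log_d |C| + \log_q n \geq n - \log_d (2d^2) + (\log_q n - \log_d n) .
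$$
As $q < d$, the right hand side exceeds $n$ for large $n$. By
Proposition \ref{p-convex}, some vector
$(\beta \log_2 d, \gamma \log_2 q)$ with $\beta + \gamma > 1$ is
feasible.

Given $\alpha \in (0,1)$, take $\varepsilon \in (0,1)$ so small that
$\alpha' = \frac{\alpha - \varepsilon \beta}{1 - \varepsilon}$ lies in
$[0,1]$. Give the vector just found weight $\varepsilon$, and give
weight $1 - \varepsilon$ to the vector
$(\alpha' \log_2 d, (1-\alpha') \log_2 q)$ of Corollary \ref{c-line}.
The combination is the feasible vector
$$
\big( \alpha \log_2 d, \;
 (1 - \alpha + \varepsilon (\beta + \gamma - 1)) \log_2 q \big),
$$
whose second coordinate exceeds $(1-\alpha) \log_2 q$.
\end{proof}

\begin{remark}
In the smallest case, $k = 4$ and $d = 3$, length four is enough. Let
$C$ be the ternary Hamming code with nine words, and give user 2 a fifth
message, for which no letter is overwritten. This is a $(9,5)$-scheme,
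and $\log_3 9 + \log_2 5 > 4$.
\end{remark}

\section{Conclusions and open problems}
\label{s-conclusions}

Both theorems of Weinstein reduce to an evident statement about one
letter, which the triangle inequality extends to words. For
complementary graphs with $d < k$, time sharing is optimal exactly when
the exponent $\log_d (k-d+1)$ is at least one. We leave two questions.

\begin{itemize}
\item
What are the optimal rate vectors for $G_2 = \overline{G}_1$ and
$\frac{k+1}{2} < d < k$? We have made no attempt to optimize the scheme
of Section \ref{s-sharp}.

\item
Theorem \ref{t-main} determines the optimal vectors whenever the
independence number and the clique cover number of $G_2$ are equal and
at least $d$. For a general graph $G_2$, can $q$ be replaced by the
Shannon capacity of $G_2$, provided this capacity is at least $d$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Be}
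W. Beckner, Inequalities in Fourier analysis,
\emph{Ann. of Math.} 102 (1975), 159--182.

\bibitem{Bo}
A. Bonami, \'Etude des coefficients de Fourier des fonctions de
$L^p(G)$, \emph{Ann. Inst. Fourier} 20 (1970), 335--402.

\bibitem{C}
T. M. Cover, Broadcast channels,
\emph{IEEE Trans. Inform. Theory} 18 (1972), 2--14.

\bibitem{HS}
S. Hu and O. Shayevitz, The $\rho$-capacity of a graph,
arXiv:1607.07263 (2016).

\bibitem{M}
K. Marton, The capacity region of deterministic broadcast channels,
\emph{IEEE Int. Symp. Inform. Theory}, 1977.

\bibitem{P}
M. S. Pinsker, Capacity of noiseless broadcast channels,
\emph{Problemy Peredachi Informatsii} 14 (1978), 28--34.

\bibitem{S}
C. E. Shannon, The zero error capacity of a noisy channel,
\emph{IRE Trans. Inform. Theory} 2 (1956), 8--19.

\bibitem{VT}
R. R. Varshamov and G. M. Tenengolts, Codes which correct single
asymmetric errors, \emph{Avtomatika i Telemekhanika} 26 (1965),
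288--292.

\bibitem{W}
A. Weinstein, Simultaneous communication in noisy channels,
arXiv:1005.1369 (2010).

\bibitem{Wi}
F. M. J. Willems, The maximal-error and average-error capacity region of
the broadcast channel are identical: a direct proof,
\emph{Problems Control Inform. Theory} 19 (1990), 339--347.

\bibitem{FC}
\emph{Asymmetric zero-error distributed function compression: a
set-theoretic approach}, arXiv:2612.16398 (2026).

\end{thebibliography}

\appendix
\section{Proof of Lemma \ref{l-code}}
\label{a-code}

We use checksums of the kind introduced by Varshamov and Tenengolts
\cite{VT}. Identify $\Sigma_d$ with $[d]$, and classify the words
$c \in [d]^n$ by the two residues
$$
\sum_{i=1}^n c_i \bmod 2d, \qquad \sum_{i=1}^n i c_i \bmod dn .
$$
The largest class $C$ has at least $d^n / (2d^2 n)$ words. Suppose that
$c, c' \in C$ agree outside two coordinates $i \neq j$, and put
$e = c_i - c_i'$ and $e' = c_j - c_j'$. Then $e + e'$ is a multiple of
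$2d$ with absolute value less than $2d$, so $e' = -e$. Hence $(i-j)e$ is
a multiple of $dn$ with absolute value less than $dn$, so $e = 0$ and
$c = c'$. \qed

\end{document}
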